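# Exact uniform-in-time strong order and the damping threshold for the damped stochastic Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the uniform-in-time strong order of the KdV–Ornstein–Uhlenbeck splitting for the periodic damped stochastic KdV equation, for every positive damping and with as few as two forced modes. The order in $L^p(\Omega)$ equals $\min\{1,\kappa/p\}$, where $\kappa$ is the point at which the moment Lyapunov exponent of the linearized equation becomes positive. No method using the same Gaussian increments has a higher order. We prove that $\kappa$ is always finite, so no damping gives order one in all moments. Mean-square order one holds once the damping exceeds an absolute multiple of the noise amplitude. For weak noise this scaling is sharp, and every order in $(0,1)$ occurs. The main tool is a strictly positive eigenfunction for the moments of the tangent flow, constructed without smoothing or compactness of that flow.

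## 1 Introduction

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $\mathfrak U$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$ we study
$$du+(u_{xxx}+uu_x+\lambda u)\,dt=\Phi\,dW,\qquad \lambda>0, \tag{1.1}$$
for mean-zero $u$. Throughout the paper we assume
$$\Phi\in L_2(\mathfrak U,H^6_0),\qquad \cos x,\ \sin x\in\operatorname{Ran}\Phi, \tag{1.2}$$
and we write $\sigma=\|\Phi\|_{L_2(\mathfrak U,H^2)}$. With $\mathcal K_h$ the KdV flow and $t_n=nh$, the KdV–OU splitting is
$$U^0=u_0\in H^6_0,\qquad U^{n+1}=e^{-\lambda h}\mathcal K_hU^n+\int_{t_n}^{t_{n+1}}e^{-\lambda(t_{n+1}-s)}\Phi\,dW(s). \tag{1.3}$$
Its uniform-in-time error is
$$\mathcal E_p(h)=\sup_{n\ge0}\big(\mathbb E\|u(t_n)-U^n\|_{L^2}^p\big)^{1/p}.$$

Li, Li, Zhou and Wang [1] proved $\mathcal E_2(h)\le Ch$ when $\lambda$ exceeds a threshold that is at least one. In an experiment with $\lambda=0.5$ they observed long-time orders near $1/2$. They left open whether this reflects a real loss of order, and where the threshold lies.

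Let $J_t(y)$ be the linearization of (1.1) along the solution starting from $y$. Theorem 3.7 provides a number $\kappa=\kappa(\lambda,\Phi)$ such that, for every $y$ and every $v\neq0$, the moment $\mathbb E\|J_t(y)v\|_{L^2}^q$ decays exponentially if $q<\kappa$ and grows exponentially if $q>\kappa$. Theorem 5.4 states that, for all $\lambda>0$ and $p>0$,
$$\lim_{h\to0}\frac{\log\mathcal E_p(h)}{\log h}=\min\Big\{1,\frac\kappa p\Big\},\qquad\text{and}\qquad ch\le\mathcal E_p(h)\le Ch\quad\text{if }p<\kappa .$$
The lower bounds hold for every method built from the stochastic integrals in (1.3), or from the Wiener increments (Theorem 5.3).

Section 6 locates $\kappa$.

- There are absolute constants such that $\lambda\ge C\sigma$ implies $\kappa\ge c(\lambda/\sigma)^2$.
- $\kappa<\infty$ for all $\lambda$ and $\Phi$.
- For weak spatially homogeneous noise, any prescribed mean-square order in $(0,1)$ is attained at some $\lambda$ comparable to $\sigma$.

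A damping condition is therefore necessary for uniform strong order one. The noises used in the experiments of [1] satisfy (1.2), and an asymptotic order $1/2$ would correspond to $\kappa=1$. We do not compute $\kappa$ for the parameters of those experiments.

The main difficulty is the lower bound. The upper bound involves the worst growth over all states and directions, and we must show that the perturbation caused by discretization achieves this growth. The tangent flow is not compact, the nonlinearity loses a derivative, and the noise is degenerate. We use local smoothing to show that only low frequencies can grow, and a finite-dimensional shift of the noise to compare nearby states. This produces a positive eigenfunction, from which we build a subsolution for the motion of two trajectories.

The long-time theory of (1.1) was developed by Glatt-Holtz, Martinez and Richards [2]. Mixing for bounded localized noise is proved in [3]. Li, Niu and Li [4] showed that the second KdV invariant is coercive and obtained order one for the midpoint rule on finite intervals, for all $\lambda\ge0$. We need a sharper form of their inequality for infinite time. Sufficient conditions for uniform-in-time convergence under contractivity are given in [5].

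The role of the zero of the moment Lyapunov exponent in finite dimensions goes back to [6, 7, 8]. Anomalous moment scaling of weakly perturbed synchronizing systems is described in the physics literature [9, 10]. Our eigenfunction follows the pattern known for random matrices [11]. The shift of the noise adapts ideas of [12] and the "compact defect, dense range" argument of [13, 14]. Projective processes of parabolic equations are studied in [13, 15]. We know of no earlier determination of the uniform-in-time strong order for a non-contractive dispersive equation.

Section 2 contains moment and control estimates. Section 3 constructs the eigenfunction and defines $\kappa$. Section 4 treats pairs of solutions, and Section 5 proves the error bounds. Section 6 studies the dependence on the damping, and Section 7 concludes.

## 2 Lyapunov structure and controllability

This section provides exponential moments of all orders for every $\lambda>0$, and two ways of steering solutions with positive probability.

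Let $H=L^2_0(\mathbb T)$, with norm $\|\cdot\|$, and put $\|v\|_{H^m}=\|\partial_x^mv\|$ and $\|v\|_-=\|\partial_x^{-1}v\|\le\|v\|$. Let $E_n$ be the span of $\cos kx,\sin kx$ for $1\le k\le n$, and let $P_n$ be the projection onto it. Trigonometric polynomials always have mean zero. We write $F(v)=-v_{xxx}-vv_x$, and $u^y$ for the solution starting from $y$.

We use the following facts from [2, Proposition 2.6 and Section 3]. Equation (1.1) is globally well posed in $H^2_0$ and $H^6_0$, with continuous dependence on the data. Itô's formula holds for the KdV invariants, and $F$ does not contribute to it. For each $r$ there is $r'$ with
$$\sup_{t\ge0}\mathbb E\|u^y(t)\|_{H^6}^r\le C(1+\|y\|_{H^6})^{r'}. \tag{2.1}$$
The splitting satisfies (2.1) uniformly in $h$, because the KdV step preserves the invariants [1, Proposition 3.1]. The normalization $\lambda\ge1$ in that proposition only makes the constants independent of $\lambda$.

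### 2.1 A dissipative invariant

Consider the invariant $I_2(v)=\int(v_{xx}^2-\frac53vv_x^2+\frac5{36}v^4)\,dx$. Its coercivity was proved in [4] by a sum of squares involving $|v_x|^{2/3}$. The next inequality also makes $DI_2(v)[v]$ coercive.

**Lemma 2.1.** For $v\in H^2$, $\ \big|\int vv_x^2\,dx\big|\le\frac8{19}\|v_{xx}\|\,\|v\|_{L^4}^2$.

*Proof.* Put $f(v,p)=p|p|^{4/3}\chi(s)$, where $s=v|p|^{-2/3}$ and
$$\chi(s)=s^2-\frac1{2+4s}\quad(s\ge0),\qquad \chi(s)=-\frac12+\frac{3s}4\quad(s\le0),$$
with $f(v,0)=0$. This function is locally Lipschitz, and it is $C^1$ off $\{v=0,\ p\ne0\}$. Along $p=v_x$ we have $\int(f_vv_x+f_pv_{xx})=0$. Expanding $\int(v_{xx}+f_p)^2\ge0$ therefore gives $\int v_{xx}^2\ge\int(2pf_v-f_p^2)$. Moreover,
$$2pf_v-f_p^2+v^4-\tfrac{19}4vp^2=|p|^{8/3}\mathcal H(s),\qquad \mathcal H=2\chi'-\tfrac19(7\chi-2s\chi')^2+s^4-\tfrac{19}4s .$$
For $s=t/2\ge0$,
$$36(1+t)^4\mathcal H=2+21(t^2-1)^2+\tfrac32t(3-8t^2+9t^4)>0.$$
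For $s=-t\le0$, we have $\mathcal H=\frac5{36}+\frac{11}6t-\frac{25}{16}t^2+t^4>0$. Hence $\int(v_{xx}^2+v^4)\ge\frac{19}4\int vv_x^2$. Replace $v$ by $cv$ and optimize over $c\in\mathbb R$. ∎

We have $DI_2(v)[v]=\int(2v_{xx}^2-5vv_x^2+\frac59v^4)$. Since $(40/19)^2<40/9$ and $(40/57)^2<5/9$, the lemma gives
$$I_2(v)\asymp\|v_{xx}\|^2+\|v\|_{L^4}^4\asymp DI_2(v)[v]. \tag{2.2}$$
Writing the cubic term as $\frac56\int v^2v_{xx}$, we also find
$$|DI_2(v)[f]|\le C\|f\|_{H^2}I_2^{1/2}(1+I_2)^{1/4},\qquad |D^2I_2(v)[f,f]|\le C\|f\|_{H^2}^2(1+I_2)^{1/2}. \tag{2.3}$$

On $H^2_0$ define
$$G=(1+I_2)^{4/9}-1,\qquad V=e^G,\qquad \mathcal V(y,z)=\max\{V(y),V(z)\},\qquad K_R=\{G\le R\}.$$
The set $K_R$ is bounded in $H^2$ and compact in $H$. The inequality $\|v_x\|_\infty\le C\|v\|_{L^4}^{2/7}\|v_{xx}\|^{5/7}$ gives
$$\|v\|_{C^1}\le C(1+G(v))^{27/28}. \tag{2.4}$$
For a path $b$ put $\Theta_t^b=\exp\int_0^t\|b\|_{C^1}ds$, and abbreviate $\Theta^y=\Theta^{u^y}$.

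**Proposition 2.2.** There is an absolute $c_0>0$ such that, with $\nu=c_0\lambda$ and for all $a,r,\varepsilon>0$,
$$\mathbb E\,V(u^y(t))^a\le C_aV(y)^{ae^{-\nu t}},\qquad \mathbb E\,(\Theta_t^y)^r\le C_{r,\varepsilon,t}V(y)^\varepsilon. \tag{2.5}$$
The first bound also holds for (1.3), uniformly in $h$. For $y\in K_R$, the paths $u^y$ are bounded in probability in $C([0,T];H^2)$ and tight in $C([0,T];C^1)$. All bounds are locally uniform in $\lambda$.

*Proof.* By (2.2), (2.3) and Itô's formula,
$$dG\le(-2\nu G+C\sigma^2)\,dt+dM,\qquad d[M]\le C\sigma^2\min\{G,G^{7/8}\}\,dt, \tag{2.6}$$
with absolute $C$. The same holds along the OU steps, and $G$ is constant along the KdV steps.

Let $\theta(s)=ae^{-\nu(t-s)}$. The drift of $e^{\theta G}$ is at most
$$\theta e^{\theta G}\big(-\nu G+C\sigma^2+Ca\sigma^2G^{7/8}\big)\le C_a\theta e^{\theta G}.$$
Since $\int_0^t\theta\le a/\nu$, the first bound follows.

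For small $a$, the process $\exp(aG+a\nu\int_0^tG-Ca\sigma^2t)$ is a supermartingale. Together with (2.4), this gives the second bound and the bound in probability. The equation then bounds the paths in probability in $C^{1/3}([0,T];H^{-1})$, which gives tightness. ∎

By Hölder's inequality, for each $t>0$ there is $\theta<1$ such that, for all $r\ge1$,
$$\big\|\mathcal V(u^y(t),u^z(t))\,(\Theta_t^y\Theta_t^z)^r\big\|_{L^r(\Omega)}\le C_{r,t}\,\mathcal V(y,z)^\theta. \tag{2.7}$$

### 2.2 Steering

**Lemma 2.3 (Small noise).** There is $R_0$ with the following property. For every $R$ and all large $T$, there is an event of positive probability on which $u^y(T)\in K_{R_0}$ and $\Theta_T^y\le e^{\lambda T/2}$ for each $y\in K_R$.

*Proof.* Let $Z$ solve the linear part of (1.1) with $Z(0)=0$. The event $\sup_{[0,T]}\|Z\|_{H^4}\le\eta$ has positive probability. The function $w=u^y-Z$ solves $w_t=F(w)-\lambda w-(Zw)_x-ZZ_x$.

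In $DI_2(w)[(Zw)_x]$, the terms with undifferentiated $Z$ add up to $\int Z\,\partial_x(\text{density of }I_2)$. Integration by parts and (2.2) thus bound the whole expression by $C\eta I_2(w)$. Hence
$$\tfrac d{dt}I_2(w)\le(-c\lambda+C\eta)I_2(w)+C\eta^2,$$
first for smooth data and then, in integrated form, for all data. For small $\eta$ we obtain $I_2(w(t))\le e^{-c't}I_2(y)+C\eta^2$, and so $\int_0^T\|u^y\|_{C^1}\le C_R+C\eta T$. ∎

The next lemma uses the fast controls of Agrachev and Sarychev [16].

**Lemma 2.4 (Controllability).**

(a) Let $\zeta,\zeta'$ be trigonometric polynomials and $R,\varepsilon>0$. There are $t\in(0,\varepsilon)$ and $c>0$ such that, whenever $\|w\|_{H^2}\le R$, the solution starting from $\zeta+w$ satisfies, with probability at least $c$,
$$u(t)=\zeta'+w',\qquad \|w'\|_{H^2}\le\|w\|_{H^2}+\varepsilon,\qquad \|w'-w\|\le\varepsilon,\qquad \int_0^t\|u\|_{C^1}\le\varepsilon .$$

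(b) For every continuous path $\bar u:[0,T]\to E_n$ and every $\varepsilon>0$, $\ \mathbb P\big(\int_0^T\|u^0-\bar u\|_{C^1}<\varepsilon\big)>0$.

*Proof.* Let $r$ be an $H^5$-valued path with $r-\Phi W$ differentiable, and put $f=F(r)-\lambda r-\partial_t(r-\Phi W)$. Then $w=u-r$ solves $w_t+w_{xxx}+ww_x+(rw)_x+\lambda w=f$. Hence
$$\tfrac d{dt}\|w\|_{H^2}\le C(\|r\|_{H^3}+\|w\|_{H^2})\|w\|_{H^2}+\|f\|_{H^2}, \tag{2.8}$$
and $\|w_t\|_{H^{-1}}$ obeys the same bound with an extra term $C\|w\|_{H^2}$. So the conclusions of (a) hold when $r(0)=\zeta$ and the four quantities $t$, $\int_0^t\|r\|_{H^3}$, $\int_0^t\|f\|_{H^2}$ and $\|r(t)-\zeta'\|_{H^2}$ are small enough.

Let $\mathcal A$ be the set of $\xi$ such that (a) holds for all pairs $(\zeta,\zeta+\xi)$. By the Markov property, $\mathcal A$ is closed under addition.

If $\xi\in E_1$, take $r=\zeta+\Phi W$ on the event $\sup_{s\le t}\|\Phi W(s)-s\xi/t\|_{H^5}\le t$. This event has positive probability by (1.2). Thus $E_1\subset\mathcal A$.

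Suppose $E_n\subset\mathcal A$ and $\xi\in E_n$. Take
$$r(s)=\zeta+\eta^{-1}\xi-\eta^{-2}s\,\xi\xi_x+\Phi W(s),\qquad 0\le s\le\eta^2,$$
on the event $\sup\|\Phi W\|_{H^5}\le\eta$. Both $r$ and $f$ are $O(\eta^{-1})$. Combining this move with the moves by $\pm\eta^{-1}\xi$ shows that $-\xi\xi_x\in\mathcal A$. The squares of an orthonormal basis of $E_n$ add up to a constant, so also $\xi\xi_x\in\mathcal A$. These functions span $E_{2n}$, and (a) follows by induction.

For (b), put $\zeta_j=\bar u(j\Delta)$ and first move to $\zeta_0$. Then alternate two steps. In the first, run for time $\Delta$ with
$$r=\zeta_j+s(F(\zeta_j)-\lambda\zeta_j)+\Phi W(s),\qquad \sup\|\Phi W\|_{H^5}\le\Delta^2,$$
so that $f=O(\Delta)$. In the second, move to $\zeta_{j+1}$ by (a) with $\varepsilon=\Delta^2$. By (2.8) the remainder stays $O(\Delta)$ in $H^2$. The total duration of the moves, and their contribution to $\int\|u\|_{C^1}$, are $O(\Delta)$. Take $\Delta$ small. ∎

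## 3 The moment Lyapunov exponent

This section shows that the moments of the tangent flow have a common exponential rate whenever they do not decay. We first study a linear equation that governs both tangent vectors and differences of solutions.

### 3.1 The linearized equation

For $b\in C([0,T];H^2_0)$, let $J^b_{s,t}$ be the propagator on $H$ of
$$v_t+v_{xxx}+(bv)_x+\lambda v=0,$$
and put $J^b_t=J^b_{0,t}$. Then $J_t(y)=J_t^{u^y}$, and $u^y(t)-u^z(t)=J^b_t(y-z)$ with $b=(u^y+u^z)/2$.

**Lemma 3.1.**

(i) $(\Theta^b_t)^{-1/2}\|v\|\le e^{\lambda t}\|J_t^bv\|\le(\Theta_t^b)^{1/2}\|v\|$, and likewise for $\|\cdot\|_-$.

(ii) $\|(J^b_t-J^{b'}_t)v\|_-\le\Theta^b_t\Theta^{b'}_t\|v\|\int_0^t\|b-b'\|_\infty$.

(iii) If $b_n\to b$ in $L^1(0,T;C^1)$, then $J^{b_n}_{s,t}v\to J^b_{s,t}v$ for each $v$, uniformly in $s\le t$.

(iv) Let $\varepsilon>0$. Each $b_0\in L^1(0,T;C^1)$ has a neighborhood, and a constant $C$, such that for $b$ in this neighborhood
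$$\|J_T^bv\|\le(e^{-\lambda T}+\varepsilon)\|v\|+C\|v\|_- .$$
The bound is therefore uniform on compact sets of coefficients.

*Proof.* We may factor out $e^{-\lambda t}$ and take $\lambda=0$. Then $\frac d{dt}\|v\|^2=-\int b_xv^2$. The primitive $w=\partial_x^{-1}v$ solves $w_t+w_{xxx}+bw_x=m(t)$, where $m$ is the mean of $-b_xw$. So $\frac d{dt}\|w\|^2=\int b_xw^2$, and (i) follows.

Duhamel's formula gives (ii). It also gives (iii) for $v\in H^1$, since $J^b$ is bounded on $H^1$. Density completes the proof of (iii).

For (iv), choose a smooth $a$ close to $b_0$ in $L^1(0,T;C^1)$. Kato's local smoothing identity reads
$$\frac d{dt}\int aw^2+3\int a_xv^2=\int\big(a_t+a_{xxx}+(ab)_x\big)w^2+2m\int aw .$$
Hence $|\iint a_xv^2|\le C\|v(0)\|_-^2$. Insert this into
$$\|v(T)\|^2=\|v(0)\|^2-\iint a_xv^2-\iint(b-a)_xv^2,$$
where the last term is a small multiple of $\|v(0)\|^2$ by (i). ∎

For $k\in L^2(0,T;\mathfrak U)$ put $A^bk=\int_0^TJ^b_{s,T}\Phi k(s)\,ds$. The following argument is in the spirit of [17].

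**Lemma 3.2 (Dense range).** For each $y\in H^2_0$, the range of $A^{u^y}$ is almost surely dense in $H$.

*Proof.* Write $u=u^y$. Let $p_T$ be orthogonal to the range, and put $p(t)=(J^u_{t,T})^*p_T$. For regular mean-zero $\varphi$,
$$\tfrac d{dt}\langle p,\varphi\rangle=\langle p,\varphi_t+\varphi_{xxx}+(u\varphi)_x+\lambda\varphi\rangle. \tag{3.1}$$
The space $\mathcal A$ of trigonometric polynomials orthogonal to every $p(t)$ contains $E_1$. If $\xi\in\mathcal A$, then $\langle p,(u\xi)_x\rangle=-\langle p,\xi_{xxx}+\lambda\xi\rangle$ is Lipschitz in time.

Put $w=u-\Phi W$. It is bounded in $H^2$, and $w_t+w_{xxx}$ is bounded in $H^1$. By (3.1), $\langle p,(\xi P_nw)_x\rangle$ has Lipschitz constant $O(n)$. It differs from $\langle p,(\xi w)_x\rangle$ by $O(1/n)$. The latter function is therefore Hölder continuous with exponent $1/2$. Using (3.1) once more, we obtain
$$\langle p(s),(\xi\,\Phi(W(t)-W(s)))_x\rangle=O(|t-s|^{1/2}).$$

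By Fatou's lemma and Blumenthal's zero–one law, almost surely and for every rational $s$, the sequence $2^{n/2}\Phi(W(s+2^{-n})-W(s))$ visits every $H^6$-ball centered in $\operatorname{Ran}\Phi$. A continuous functional that is bounded on this sequence must vanish on $\operatorname{Ran}\Phi$. Thus $(\xi\cos x)_x$ and $(\xi\sin x)_x$ belong to $\mathcal A$. By induction $\mathcal A$ contains every $E_n$, so $p_T=0$. ∎

**Lemma 3.3 (Contracting shift).** Fix $T,R>0$ and $r\ge1$. There are $\delta,C>0$ with $C\delta\le1$ such that the following holds. If $y,z\in K_R$ and $d=\|y-z\|\le\delta$, there is a random $k$ with $\|k\|_{L^2(0,T;\mathfrak U)}\le Cd$ for which:

- the law of $\widetilde W=W+\int_0^\cdot k$ has a density between $1-Cd$ and $1+Cd$ with respect to that of $W$;
- the solution $\tilde u$ starting from $z$ and driven by $\widetilde W$ satisfies $\|u^y(T)-\tilde u(T)\|_{L^r(\Omega;H)}\le3e^{-\lambda T}d$.

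*Proof.* With $b=(u^y+\tilde u)/2$ we have
$$u^y(T)-\tilde u(T)=J_T^b(y-z)-A^bk.$$
As long as the density is at most $2$, tightness, (2.5) and Lemma 3.1(iv) provide an $n$, independent of $k$, such that the operator norm of $J^b_T(1-P_n)$ is at most $2e^{-\lambda T}$ in $L^r(\Omega)$.

Let $e_1,\dots,e_{2n}$ be an orthonormal basis of $E_n$. Fix $y_0\in K_R$ and write $A=A^{u^{y_0}}$. For the controls $k_i=A^*(AA^*+\eta)^{-1}J_T(y_0)e_i$, the residual $J_T(y_0)e_i-Ak_i$ tends to zero in $L^r(\Omega;H)$ as $\eta\to0$, by Lemma 3.2 and dominated convergence.

Next approximate the $k_i$ in $L^{2r}(\Omega)$ by finite sums
$$\sum_{j\le m}f_{ij}\big(W(g_1),\dots,W(g_m)\big)\,g_j,$$
where the $g_j$ are orthonormal in $L^2(0,T;\mathfrak U)$, $W(g_j)$ is the Wiener integral, and $f_{ij}\in C_c^\infty(\mathbb R^m)$. We can thus take $k_i$ of this form, with residuals at most $e^{-\lambda T}/(4n)$.

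Put $k=\sum_i\langle y-z,e_i\rangle k_i$. This shift acts on $m$ Gaussian coordinates as a compactly supported perturbation of the identity, of size $O(d)$ in $C^1$. The change of variables formula gives the density bound.

As $y,z\to y_0$ in $K_R$, Lemma 3.1(i) and interpolation show that $b\to u^{y_0}$ in probability in $C([0,T];C^1)$. By Lemma 3.1(iii) and uniform integrability, the residuals $J_T^be_i-A^bk_i$ are at most $e^{-\lambda T}/(2n)$ in $L^r$ for $y,z$ near $y_0$. This proves the estimate near $y_0$, and compactness of $K_R$ finishes the proof. ∎

### 3.2 Weighted moment estimates

For $q>0$ define
$$N(y,z,v)=\mathcal V(y,z)\|v\|^q,\qquad N_*(v)=\|v\|_-^q,$$
$$\widehat L_tg(y,z,v)=\mathbb E\,g\big(u^y(t),u^z(t),J_t^bv\big),\qquad b=\tfrac12(u^y+u^z).$$
On the diagonal $y=z$ we omit $z$ and write $L_t$. Functions of $(y,v)$ are also regarded as functions of $(y,z,v)$.

The quantity $M_q(t)=\sup L_tN/N$ is submultiplicative, and it is locally bounded on $(0,\infty)$ by (2.7). Define the moment Lyapunov exponent
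$$\Lambda(q)=\lim_{t\to\infty}t^{-1}\log M_q(t).$$
It is finite by Lemma 3.1(i), (2.5) and Jensen's inequality. It is convex by Hölder's inequality, and $\Lambda(0)=0$.

**Lemma 3.4.** There are $\tau\ge1$, $R$ and $C$, locally uniform in $\lambda$, such that
$$\widehat L_\tau N\le\tfrac14N+C\,\mathbf 1_{\{y,z\in K_R\}}N_*. \tag{3.2}$$

*Proof.* By (2.5), $\mathbb E\,\mathcal V(u^y(t),u^z(t))\le C_1\mathcal V(y,z)$ with $C_1$ independent of $t$. Choose $\tau$ with $C_1(4e^{-\lambda\tau})^q\le1/8$. If $R$ is large and $y$ or $z$ lies outside $K_R$, then (2.7) gives $\widehat L_\tau N\le N/4$.

Otherwise $b$ lies in a fixed compact set, outside an event whose contribution is at most $N/8$ by (2.7). On that compact set, Lemma 3.1(iv) gives $\|J_\tau^bv\|\le2e^{-\lambda\tau}\|v\|+C\|v\|_-$. ∎

Call $g(y,v)$ *regular* if $g(y,cv)=|c|^qg(y,v)$, $0\le g\le CN$, and $g$ is continuous on each $K_R\times\{\|v\|\le1\}$ for the metric $\|y-y'\|+\|v-v'\|_-$. These sets are compact in that metric. The function $N_*$ is regular. Put
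$$\mathcal D_{R,\delta}=\{(y,z)\in K_R^2:\|y-z\|\ge\delta\}.$$

**Lemma 3.5.** Let $g$ be regular and $t,\varepsilon>0$. Then $L_tg$ is regular. Moreover, there are $R,\delta>0$ such that
$$|\widehat L'_tg-L_tg|\le\varepsilon N\quad\text{outside }\mathcal D_{R,\delta},$$
where $\widehat L'$ is formed with any damping $\lambda'$ satisfying $|\lambda'-\lambda|\le\delta$.

*Proof.* If $y$ or $z$ is outside $K_R$, both terms are at most $\varepsilon N/2$ for large $R$, by (2.7). Otherwise $\|y-z\|<\delta$. As $\delta\to0$, the solutions involved become uniformly close in probability in $C([0,t];C^1)$, by the energy estimate and interpolation. By Lemma 3.1(i) and (ii), the tangent vectors are bounded in probability and close in $\|\cdot\|_-$. Uniform continuity of $g$ on compact sets and uniform integrability give the estimate. The same argument, with $v$ also varying, shows that $L_tg$ is regular. ∎

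### 3.3 A positive eigenfunction

**Theorem 3.6.** If $\Lambda(q)\ge0$, there is a regular $\psi$ with $L_t\psi=e^{\Lambda(q)t}\psi$ for all $t\ge0$, and $\psi(y,v)>0$ whenever $v\ne0$. Moreover, locally uniformly in the damping used to form $\widehat L_\tau$,
$$\widehat L_\tau N\le\tfrac12N+C\psi. \tag{3.3}$$

*Proof.* Write $\Lambda=\Lambda(q)$, $L=L_\tau$ and $\rho=e^{\Lambda\tau}\ge1$.

*Step 1: approximate eigenfunctions.* For $s>\rho$ put $S=\sum_{j\ge0}s^{-j}L^jN$ and $m'=\sup S/N<\infty$. Since $LS=s(S-N)\le s(1-1/m')S$ and $N\le S$, we have $\rho\le s(1-1/m')$. Hence $m'\to\infty$ as $s\downarrow\rho$.

By (3.2), $\frac34S\le N+C\sum_js^{-j}L^jN_*$. So $m=\sup N^{-1}\sum_js^{-j}L^jN_*$ also tends to infinity. The function $f=m^{-1}\sum_js^{-j}L^jN_*$ satisfies
$$\sup f/N=1,\qquad f=m^{-1}N_*+s^{-1}Lf. \tag{3.4}$$
The constants below are independent of $s$ near $\rho$.

*Step 2: regularity in $v$.* Let $N_-=V(y)\|v\|_-^q$. Then $LN_-\le CN_-$ by Lemma 3.1(i) and (2.7). Iterating (3.4) and (3.2) gives $f\le4^{-j}N+C^jN_-$ for every $j$. Optimizing in $j$, we find $f\le CN^{1-a}N_-^a$ for some $a\in(0,1)$.

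Let $g$ be $f$, a partial sum of $f$, or $N_*$. Then $g(y,\cdot)$ is subadditive if $q\le1$, and $g(y,\cdot)^{1/q}$ is a seminorm if $q\ge1$. Therefore, with $\alpha=a\min\{1,q\}$,
$$|g(y,v)-g(y,v')|\le CV(y)(\|v\|+\|v'\|)^{q-\alpha}\|v-v'\|_-^\alpha. \tag{3.5}$$

*Step 3: regularity in $y$.* Put $\beta=2\alpha/3$ and
$$[g]=\sup_{y\ne z,\ \|v\|=1}\frac{|g(y,v)-g(z,v)|}{\mathcal V(y,z)\|y-z\|^\beta}.$$
We claim that there is $T=j_0\tau$ such that every $q$-homogeneous $g$ with $0\le g\le N$ and (3.5) satisfies
$$[L_Tg]\le\tfrac12e^{\Lambda T}[g]+C. \tag{3.6}$$

Let $\|v\|=1$, $d=\|y-z\|$ and $u=u^y$. Let $\tilde u$ be either $u^z$ or the solution from Lemma 3.3. Put $w=u-\tilde u$ and $\Xi=\Theta_T^u\Theta_T^{\tilde u}$, so that $\sup_t\|w\|\le C\Xi d$. Use (3.5), Lemma 3.1(ii) and $\|w\|_\infty\le C\|w\|^{2/3}\|w\|_{C^1}^{1/3}$. This gives
$$|g(u(T),J_T^uv)-g(\tilde u(T),J_T^{\tilde u}v)|\le\mathcal V(u(T),\tilde u(T))\Big([g]\,\|J^u_Tv\|^q\|w(T)\|^\beta+C\,\Xi^Cd^\beta\Big). \tag{3.7}$$
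By (2.7), the second term has expectation at most $C\mathcal V(y,z)d^\beta$. Taking $\tilde u=u^z$ shows that $[L_tg]\le C_t(1+[g])$ for every $t>0$.

Choose $q'>q$ with $(q/q')\Lambda(q')<\Lambda+\lambda\beta$, and define $r$ by $2/r=1-q/q'$. Suppose that $y,z\in K_R$ and $d\le\delta$, and take $\tilde u$ from Lemma 3.3. By Hölder's inequality and (2.5), the first term of (3.7) has expectation at most
$$C_{q'}\,[g]\,\big(M_{q'}(T)V(y)\big)^{q/q'}\,\mathcal V(y,z)^{e^{-\nu T}}\,(3e^{-\lambda T}d)^\beta .$$
Here $C_{q'}$ is independent of $T$ and $R$. Fix $T$ so large that this is at most $\frac12e^{\Lambda T}[g]\mathcal V(y,z)d^\beta$. The change of law alters $L_Tg(z,v)$ by at most $CdV(z)$.

Next fix $R$ so large that, if $y$ or $z$ lies outside $K_R$, the choice $\tilde u=u^z$ and (2.7) give the same bound for the first term. Lemma 3.3 then determines $\delta$. For $d>\delta$, use $L_Tg\le M_q(T)N$. This proves (3.6).

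The partial sums $f_n$ of $f$ over $j<nj_0$ satisfy $f_{n+1}=f_1+s^{-j_0}L_Tf_n$. Since $[N_*]=0$, we have $[f_1]\le C$. Thus $[f_{n+1}]\le\frac12[f_n]+C$, and so $[f]\le C$.

*Step 4: passage to the limit.* By the Arzelà–Ascoli theorem, along a sequence $s\downarrow\rho$ the functions $f$ converge uniformly on each $K_R\times\{\|v\|\le1\}$. The limit $\psi_0$ is regular, and $L\psi_0=\rho\psi_0$.

Outside the set $K_R$ of Lemma 3.4, we have $f\le(m^{-1}+\frac14)N$. So the supremum in (3.4) is approached inside $K_R$, and $\psi_0\not\equiv0$.

Put $\psi=\int_\tau^{2\tau}e^{-\Lambda t}L_t\psi_0\,dt$. The integrand is $\tau$-periodic in $t$, so $L_t\psi=e^{\Lambda t}\psi$. The function $\psi$ is regular by Lemma 3.5, and it is nonzero by continuity of paths and Fatou's lemma. It inherits the bound $\psi(y,v+v')\le2^q(\psi(y,v)+\psi(y,v'))$.

*Step 5: positivity.* If $\psi(y,v)=0$, then $\psi(u^y(t),J_t(y)v)=0$ almost surely. Apply Lemma 2.4(a) with $\zeta=0$, $w=y$ and $\varepsilon\to0$. By Lemma 3.1(ii) and continuity, $\psi(y+\zeta',v)=0$ for every trigonometric polynomial $\zeta'$. Hence $\mathcal N=\{v:\psi(y,v)=0\}$ is a closed subspace independent of $y$. Moreover, $J_t(y)v\in\mathcal N$ almost surely for each $v\in\mathcal N$.

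The operators $\mathbb EJ_t(0)$ preserve $\mathcal N$. Their norms are at most $e^{Ct}$ for small $t$, by (2.5) and Jensen's inequality. On trigonometric polynomials their derivative at $t=0$ is $-\partial_x^3-\lambda$. By Chernoff's product formula [18, Section III.5], the Airy group preserves $\mathcal N$.

The frequencies $k^3$ are distinct. So if $\mathcal N\ne\{0\}$, it contains $\cos kx$ and $\sin kx$ for some $k$. For $v$ in their span, differentiating $J_t(y)v$ at $t=0$ shows that $(yv)_x\in\mathcal N$ for every trigonometric polynomial $y$. This gives all Fourier modes, contradicting $\psi\not\equiv0$. Thus $\mathcal N=\{0\}$.

By compactness, for all $R,a>0$,
$$\psi(y,v)\ge c\|v\|^q\qquad\text{if }y\in K_R\text{ and }\|v\|_-\ge a\|v\|. \tag{3.8}$$
Combining (3.8) with (3.2) gives (3.3). ∎

**Theorem 3.7 (The critical moment).** There is $\kappa\in[0,\infty]$ such that $\Lambda<0$ on $(0,\kappa)$ and $\Lambda>0$ on $(\kappa,\infty)$. For every $y\in H^2_0$ and $v\ne0$, the moment $\mathbb E\|J_t(y)v\|^q$ decays exponentially if $0<q<\kappa$ and grows exponentially if $q>\kappa$.

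*Proof.* Since $\Lambda$ is convex and $\Lambda(0)=0$, the first assertion follows once we exclude $\Lambda(q)=\Lambda(q')=0$ with $0<q<q'$. Suppose this holds. By (3.3) for the exponent $q'$, with its time $\tau$, we have $\sup_jM_{q'}(j\tau)<\infty$.

Put $u_j=u^y(j\tau)$ and $v_j=J_{j\tau}(y)v$, and let $\psi$ be the eigenfunction for $q$. Then $\psi(u_j,v_j)$ is a positive martingale. By Hölder's inequality it is bounded in $L^r$ for some $r>1$, so it converges almost surely and in $L^1$.

Fatou's lemma shows that $\liminf_j(G(u_j)+\|v_j\|)<\infty$ almost surely. From each set $\{G+\|v\|\le R\}$, the chain reaches $\{\psi\le\varepsilon\}$ with probability bounded below, by Lemmas 2.3 and 3.1(i). Lévy's zero–one law therefore forces the limit of the martingale to be zero. This contradicts $\psi(y,v)>0$.

Decay for $q<\kappa$ is immediate. If $\kappa<q_0<q$, then Theorem 3.6, Hölder's inequality and (2.5) give
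$$e^{\Lambda(q_0)t}\psi_{q_0}(y,v)\le C_y\big(\mathbb E\|J_t(y)v\|^q\big)^{q_0/q}.$$
This proves growth. ∎

## 4 Synchronization and separation

We now transfer the two alternatives from the tangent flow to pairs of solutions. Put $D(y,z)=N(y,z,y-z)$. On $\mathcal D_{R,\delta}$ this function is bounded and at least $\delta^q$.

**Proposition 4.1 (Synchronization).** If $0<q<\kappa$, there are $C,c>0$ such that
$$\mathbb E\|u^y(t)-u^z(t)\|^q\le Ce^{-ct}\,\mathcal V(y,z)\|y-z\|^q .$$

*Proof.* *Step 1: contraction outside a compact set.* Iterating (3.2) gives
$$\widehat L_\tau^kN\le4^{-k}N+C\sum_{j<k}4^{j+1-k}\widehat L_\tau^jN_*.$$
Since $\Lambda(q)<0$, we can fix $k$ with $4^{-k}+C\sum_{j<k}4^{j+1-k}M_q(j\tau)\le1/4$. Lemma 3.5 then provides $\mathcal D=\mathcal D_{R,\delta}$ such that
$$\widehat L_{k\tau}N\le\tfrac12N\quad\text{outside }\mathcal D. \tag{4.1}$$
This also holds for nearby dampings.

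*Step 2: returns to $\mathcal D$.* Let $X_n=(u^y(nk\tau),u^z(nk\tau))$, and let $n_0\ge0$ be its first entrance time to $\mathcal D$. By (4.1), $2^nD(X_n)$ is a supermartingale up to time $n_0$. Thus
$$\mathbb E[2^{n_0};n_0<\infty]\le\delta^{-q}D(X_0).$$

By Lemma 2.3 there are $m$ and $c_1>0$ such that, from any point of $\mathcal D$, we have $D(X_m)\le\delta^q/2$ with probability at least $c_1$. Let $n_1$ be the first visit to $\mathcal D$ at a time at least $m$. Uniformly over starting points in $\mathcal D$,
$$\mathbb P(n_1<\infty)\le1-c_1/2,\qquad \mathbb E[2^{n_1};n_1<\infty]\le C.$$
By Hölder's inequality, $\sup_{\mathcal D}\mathbb E[\vartheta^{n_1};n_1<\infty]<1$ for some $\vartheta\in(1,2)$. The strong Markov property now gives
$$\sum_n\vartheta^n\,\mathbb P(X_n\in\mathcal D)\le CD(X_0).$$
Since $\mathbb ED(X_{n+1})\le\frac12\mathbb ED(X_n)+C\,\mathbb P(X_n\in\mathcal D)$, we obtain $\mathbb ED(X_n)\le C\vartheta^{-n}D(X_0)$. Lemma 3.1(i) and (2.5) cover the intermediate times. ∎

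**Proposition 4.2 (Separation).** Let $q>\kappa$ and $R_1,a>0$. There are $\rho>1$ and $c,R,\delta>0$ such that, if $y,z\in K_{R_1}$ and $\|y-z\|_-\ge a\|y-z\|$, then
$$\sum_{j\ge0}\rho^{-j}\,\mathbb P\big((u^y(j\tau),u^z(j\tau))\in\mathcal D_{R,\delta}\big)\ge c\|y-z\|^q .$$

*Proof.* Let $C_1$ be the constant in (3.3), and put $g=\psi-\varepsilon N$. Choose $\varepsilon$ so small that $\rho=e^{\Lambda(q)\tau}-\varepsilon C_1>1$. By (3.8) we may also arrange that $g(y,z,y-z)\ge c\|y-z\|^q$ for the pairs in the statement.

Lemma 3.5 and (3.3) give a set $\mathcal D=\mathcal D_{R,\delta}$ outside which
$$\widehat L_\tau g\ge e^{\Lambda(q)\tau}\psi-\tfrac\varepsilon2N-\varepsilon\big(\tfrac12N+C_1\psi\big)=\rho\psi-\varepsilon N\ge\rho g. \tag{4.2}$$
This also holds for nearby dampings.

For $v=y-z$ we therefore have $\widehat L_\tau g\ge\rho g-C\mathbf 1_{\mathcal D}$ everywhere. Iterating,
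$$g\le\rho^{-n}\widehat L_\tau^ng+C\sum_{j<n}\rho^{-j-1}\widehat L_\tau^j\mathbf 1_{\mathcal D}.$$
The first term is at most $C\rho^{-n}\mathbb ED(u^y(n\tau),u^z(n\tau))$, which tends to zero by (2.5). ∎

## 5 Strong approximation

This section proves matching upper and lower error bounds. Fix a deterministic $u_0\in H^6_0$, let $0<h\le1$, and write $e_n=u(t_n)-U^n$.

### 5.1 Upper bounds

**Lemma 5.1 (Finite time).** For every $\lambda>0$ and $r\ge1$ there is $C$ such that
$$\max_{t_n\le2}\|e_n\|_{L^r(\Omega;H)}\le Ch\,V(u_0)(1+\|u_0\|_{H^6})^C .$$

*Proof.* We follow [1, Theorem 4.4], using (2.4) to remove its damping condition. Write $e_{n+1}=p_n+\delta_{n+1}$, where
$$p_n=e^{-\lambda h}(\mathcal K_hu(t_n)-\mathcal K_hU^n)$$
and $\delta_{n+1}$ is the local error started from $u(t_n)$. By [1, Proposition 4.1], whose proof needs only (2.1), $\delta_{n+1}$ has conditional mean $O(h^2)$ and conditional $L^r$ norms $O(h^{3/2})$. The constants are polynomial in $\|u(t_n)\|_{H^6}$.

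The one-sided energy estimate and (2.4) give $\|p_n\|\le e^{Chg_n}\|e_n\|$, where $g_n=(1+G(u(t_n)))^{27/28}$. For an integer $k\ge2$, Taylor's formula and Young's inequality yield
$$\mathbb E[\|e_{n+1}\|^{2k}\mid\mathcal F_{t_n}]\le e^{C_khg_n}\|e_n\|^{2k}+Ch^{2k+1}(1+\|u(t_n)\|_{H^6})^C .$$
With $\Gamma_n=\exp(-C_kh\sum_{j<n}g_j)$, summation gives $\mathbb E[\Gamma_n\|e_n\|^{2k}]\le Ch^{2k}(1+\|u_0\|_{H^6})^C$. By Jensen's inequality and (2.5),
$$\mathbb E\Gamma_n^{-1}\le\max_{j<n}\mathbb Ee^{2C_kg_j}\le CV(u_0).$$
The Cauchy–Schwarz inequality then bounds $\mathbb E\|e_n\|^k$. ∎

**Theorem 5.2 (Order one below the critical moment).** If $0<p<\kappa$, then $\mathcal E_p(h)\le Ch$.

*Proof.* Divide $[0,t_n]$ at grid times $T_0<\dots<T_l=t_n$ into blocks of length between $1$ and $2$, the last one possibly shorter. Let $S_{t,s}$ be the exact solution map, and let $Y_j$ be the splitting approximation at time $T_j$. Then
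$$e_n=\sum_{j<l}\big(S_{t_n,T_{j+1}}(S_{T_{j+1},T_j}Y_j)-S_{t_n,T_{j+1}}(Y_{j+1})\big).$$
Condition at time $T_{j+1}$ and apply Proposition 4.1. By Lemma 5.1, (2.1) and (2.5), the $p$-th moment of the $j$-th term is at most $Ce^{-c(t_n-T_{j+1})}h^p$. Sum these bounds by Minkowski's inequality if $p\ge1$, and by subadditivity if $p<1$. ∎

### 5.2 Lower bounds for all methods

For $\theta\in\mathbb R$, let $\mathcal G_h^\theta$ be the σ-algebra generated by the integrals $\int_{t_n}^{t_{n+1}}e^{\theta s}dW(s)$, $n\ge0$. The splitting is measurable for $\theta=\lambda$. Methods based on Wiener increments, such as the midpoint rule, are measurable for $\theta=0$. As in [19], we exploit noise paths that a method cannot distinguish.

**Theorem 5.3.** Fix $\theta\in\mathbb R$ and $q>\kappa$. There are $c,\delta,h_0>0$ such that, for $h\le h_0$ and any $\mathcal G_h^\theta$-measurable $H$-valued sequence $(\widehat U^n)$,
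$$\sup_n\mathbb P\big(\|u(t_n)-\widehat U^n\|\ge ch\big)\ge c,\qquad \sup_n\mathbb P\big(\|u(t_n)-\widehat U^n\|\ge\delta\big)\ge ch^q .$$

*Proof.* *Step 1: an invisible shift.* There is $\xi\in\{\cos x,\sin x\}$ with
$$-\xi_{xxx}-(u_0\xi)_x+(\theta-\lambda)\xi\ne0 .$$
Indeed, for $\xi=e^{ix}$ the coefficient of $e^{ix}$ in this expression is $i+\theta-\lambda$. The expression is the derivative at $t=0$ of $J_t(u_0)\xi-e^{-\theta t}\xi$. Hence, for some $t_*>0$,
$$w_*=J_{t_*}(u_0)\xi-e^{-\theta t_*}\xi$$
is nonzero with positive probability.

Choose $e\in\mathfrak U$ with $\Phi e=\xi$, let $m=\lceil t_*/h\rceil$, and put
$$k(s)=2\pi e^{-\theta s}\sin(2\pi s/h)\,\mathbf 1_{[0,t_m]}(s)\,e,\qquad \widetilde W=W+\int_0^\cdot k .$$
This shift does not change the generators of $\mathcal G^\theta_h$, so it does not change $\widehat U^n$. Its Cameron–Martin norm is bounded, so its density has moments of all orders bounded uniformly in $h$. Let $\tilde u$ be the solution driven by $\widetilde W$, and put $w=\tilde u-u$. For every $r>1$ and $\eta>0$, the triangle and Hölder inequalities give
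$$\mathbb P(\|w(t_n)\|\ge2\eta)\le C_r\,\mathbb P(\|u(t_n)-\widehat U^n\|\ge\eta)^{1/r}. \tag{5.1}$$

*Step 2: the initial separation.* Put $b=(u+\tilde u)/2$ and $\chi(s)=e^{-\theta s}J^b_{s,t_m}\xi$. Duhamel's formula and integration by parts give
$$h^{-1}w(t_m)=\chi(0)-\chi(t_m)+\int_0^{t_m}\cos(2\pi s/h)\,\chi'(s)\,ds,$$
where $\chi'(s)=e^{-\theta s}J^b_{s,t_m}(\xi_{xxx}+(b\xi)_x+(\lambda-\theta)\xi)$.

The same computation at earlier times shows that $w=O(h)$ in probability, uniformly on $[0,t_m]$. Thus $b\to u$ in probability in $C^1$, uniformly in time. By Lemma 3.1(iii) and the Riemann–Lebesgue lemma, $h^{-1}w(t_m)\to w_*$ in probability.

Consequently there are $a,R_1,c>0$ such that, for small $h$ and with probability at least $c$,
$$u(t_m),\tilde u(t_m)\in K_{R_1},\qquad \|w(t_m)\|\ge ah,\qquad \|w(t_m)\|_-\ge a\|w(t_m)\| .$$
Together with (5.1), this proves the first bound.

*Step 3: amplification.* After time $t_m$ the two solutions are driven by the same noise. Apply Proposition 4.2 with an exponent $q_0\in(\kappa,q)$. For some $j$, the pair lies in $\mathcal D_{R,\delta}$ at time $t_m+j\tau$ with probability at least $ch^{q_0}$.

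On this event, Lemma 3.1(i) and Proposition 2.2 show that $\|w\|\ge\delta/2$ at the next grid time with conditional probability at least $1/2$, provided $h$ is small. Now use (5.1) with $r=q/q_0$. ∎

**Theorem 5.4 (Exact uniform-in-time order).** For every $\lambda>0$, $p>0$ and $u_0\in H^6_0$,
$$\lim_{h\to0}\frac{\log\mathcal E_p(h)}{\log h}=\min\Big\{1,\frac\kappa p\Big\}.$$
If $p<\kappa$, then $ch\le\mathcal E_p(h)\le Ch$ for small $h$. No $\mathcal G_h^\theta$-measurable method has a higher order.

*Proof.* The lower bounds follow from Theorem 5.3; here $\kappa<\infty$ by Theorem 6.2, whose proof does not use this section. Theorem 5.2 gives the upper bound for $p<\kappa$.

Let $p\ge\kappa$. All moments of $\|e_n\|$ are bounded uniformly in $n$ and $h$, which settles the case $\kappa=0$. If $0<q<\kappa$, Hölder's inequality and Theorem 5.2 give
$$\mathbb E\|e_n\|^p\le C_\varepsilon(\mathbb E\|e_n\|^q)^{1-\varepsilon}\le Ch^{q(1-\varepsilon)}.$$
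Let $q\uparrow\kappa$ and $\varepsilon\downarrow0$. ∎

## 6 Dependence on the damping

This section bounds $\kappa$ from both sides. We use the normal form of [20]. Let $\mathcal B(f,g)$ be the mean-zero part of $\partial_x^{-1}f\,\partial_x^{-1}g$. Then
$$\partial_x^3\mathcal B(f,g)-\mathcal B(f_{xxx},g)-\mathcal B(f,g_{xxx})=3(fg)_x. \tag{6.1}$$

### 6.1 A sufficient damping condition

**Theorem 6.1.** The map $\lambda\mapsto\kappa$ is continuous. There are absolute constants $c,C>0$ such that $\lambda\ge C\sigma$ implies $\kappa\ge c(\lambda/\sigma)^2$.

*Proof.* *Step 1: continuity.* The diagonal lies outside every $\mathcal D_{R,\delta}$. If $0<q<\kappa$, then (4.1) gives $M_q(k\tau)\le1/2$ for nearby dampings, so $\Lambda(q)$ remains negative. If $q>\kappa$, then (4.2) gives $L_\tau^ng\ge\rho^ng$ for nearby dampings. Since $g\le CN$ and $g$ is positive somewhere, $\Lambda(q)$ remains positive. This proves continuity.

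*Step 2: a modified norm.* Take smooth initial data $y$ and $v(0)\neq0$, and let $v(t)=J_t(y)v(0)$. Let $\chi(u)$ be a smooth function of $I_2(u)/\eta^2$, equal to $1$ if $I_2\le\eta^2$ and to $0$ if $I_2\ge2\eta^2$. Put
$$\tilde v=v+\tfrac13\chi(u)\mathcal B(u,v).$$
For small $\eta$ we have $\|\tilde v\|\asymp\|v\|$. The KdV flow preserves $\chi$, so (6.1) gives
$$d\tilde v+(\tilde v_{xxx}+\lambda\tilde v)\,dt=-(1-\chi)(uv)_x\,dt+f\,dt+dM_1 .$$

The term $f$ has three parts. The cubic part $-\frac\chi3[\mathcal B(uu_x,v)+\mathcal B(u,(uv)_x)]$ has norm at most $CG\|v\|$. The damping acting on $u$ contributes at most $C\eta\lambda\|v\|$. The Itô correction is at most $C_\eta\sigma^2\|v\|$. The coefficient of $M_1$ has Hilbert–Schmidt norm at most $C\sigma\|v\|$. Finally,
$$|\langle(1-\chi)(uv)_x,\tilde v\rangle|\le C(1-\chi)\|u\|_{C^1}\|v\|^2\le C_\eta G\|v\|^2 .$$

Fix $\eta$ small. Use this $\tilde v$ when $\lambda\le\lambda_1$, where $\lambda_1$ is a large absolute constant. When $\lambda>\lambda_1$, take $\tilde v=v$ and use $\|u\|_{C^1}\le C(1+G)$. In both cases,
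$$d\log\|\tilde v\|\le\big(-\tfrac34\lambda+CG+C\sigma^2/\lambda\big)dt+dM_2,\qquad d[M_2]\le C(\sigma^2/\lambda)\,dt .$$

*Step 3: moments.* Let $a=Cq/\nu$, with $C$ from the last display. By (2.6), the drift of $\|\tilde v\|^qe^{aG}$, divided by this quantity, is at most
$$-\tfrac34q\lambda+C'(q+q^2)\sigma^2/\lambda+(-a\nu+C'a^2\sigma^2)G .$$
If $(1+q)\sigma^2/\lambda^2$ is below an absolute constant, this is at most $-q\lambda/2$. Then $\mathbb E\|v(t)\|^q\to0$, and Theorem 3.7 gives $\kappa\ge q$. ∎

### 6.2 Loss of order in high moments

**Theorem 6.2.** For every $\lambda>0$ and every $\Phi$ satisfying (1.2), $\kappa<\infty$.

*Proof.* *Step 1: parametric resonance.* The operator $-\partial_x-\partial_x^3$ on $H$ has the isolated double eigenvalue $0$, with eigenspace $E_1$. The perturbation $v\mapsto-(2\epsilon\cos2x\,v)_x$ is relatively bounded. Its compression to $E_1$ maps $\cos x$ to $\epsilon\sin x$ and $\sin x$ to $\epsilon\cos x$. For small $\epsilon$, the perturbed operator thus has an eigenvalue $\mu=\epsilon+O(\epsilon^2)$ with positive real part.

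Pass to a moving frame and use the KdV scaling. For
$$\bar u=2\epsilon k^2\cos\big(2(kx+k^3t)\big),\qquad T_0=2\pi/k^3,$$
the operator $A=J^{\bar u}_{T_0}$ has the eigenvalue $e^{(\mu k^3-\lambda)T_0}$. Fix $k$ so that its modulus exceeds one.

*Step 2: an invariant cone.* By Lemma 3.1(iv), $A$ is the sum of a finite-rank operator and a strict contraction. Choose $\rho>1$, below the spectral radius, such that the circle of radius $\rho$ avoids the spectrum. Let $\Pi\ne0$ be the spectral projection for the exterior of this circle. For large $n$,
$$\|\Pi A^nv\|\ge4\rho^n\|\Pi v\|,\qquad \|(1-\Pi)A^nv\|\le\rho^n\|(1-\Pi)v\| .$$

Put $T=nT_0$. There is $\varepsilon=\varepsilon(n)$ such that $\int_0^T\|b-\bar u\|_{C^1}<\varepsilon$ implies $\|J^b_T-A^n\|\le3$. To see this, apply Lemma 3.1(iv) to high frequencies and (iii) to the remaining ones. For large $n$, every such $J^b_T$ therefore preserves the cone $\{\|(1-\Pi)v\|\le\|\Pi v\|\}$, and at least doubles $\|\Pi v\|$ on it.

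*Step 3: repetition.* We claim that, for large $n$, there are $R,c>0$ such that
$$\inf_{y\in K_R}\mathbb P\Big(\int_0^T\|u^y-\bar u\|_{C^1}<\varepsilon,\ u^y(T)\in K_R\Big)\ge c. \tag{6.2}$$
The Markov property then gives $M_q(jT)\ge c'(2^qc)^j$, so $\Lambda(q)>0$ for large $q$.

Let $R\ge1$. Cover $K_R$ by finitely many $H$-balls of radius $\eta$, centered at trigonometric polynomials whose $H^2$ norms are at most $CR^{9/8}$. By Lemma 2.4(a), with probability bounded below, each $y\in K_R$ is moved in a time $t<\eta$ to a point $y'$ with
$$\|y'\|\le2\eta,\qquad \|y'\|_{H^2}\le CR^{9/8},$$
at a cost $\int_0^t\|u\|_{C^1}\le\eta$. For small $\eta$, this implies $G(y')\le C_1R$ with $C_1$ absolute.

Fix $n$ so that also $C_1e^{-\nu(T-1)}\le1/2$. By Lemma 2.4(b),
$$c_1=\mathbb P\Big(\int_0^T\|u^0-\bar u\|_{C^1}<\varepsilon/2\Big)>0.$$
By (2.5), $\mathbb P(u^{y'}(T-t)\notin K_R)\le Ce^{-R/2}$. Fix $R$ so that this is at most $c_1/4$. As $\eta\to0$, $u^{y'}\to u^0$ in probability in $C([0,T];C^1)$, uniformly in $y'$. This proves (6.2). ∎

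### 6.3 Sharpness of the threshold for weak noise

Consider $\Phi=\gamma\Phi_0$, where
$$\Phi_0W=\sum_{k\ge1}\phi_k\big(B_ke^{ikx}+\overline{B_k}e^{-ikx}\big),\qquad \phi_1=1,\qquad \sum_kk^{12}\phi_k^2<\infty .$$
Here the $B_k$ are independent complex Brownian motions with standard real and imaginary parts. The instability below is the shear mechanism known for the Hopf normal form [21, 22].

**Theorem 6.3.** There is $C=C(\Phi_0)$ such that, for all large $\ell$,
$$\limsup_{\gamma\to0}\kappa(\gamma/\ell,\gamma\Phi_0)\le C\ell^{-1/3}.$$
Consequently, for every $r\in(0,1)$ there are $c_r,C_r>0$ such that, for all small $\gamma$, the uniform-in-time mean-square order of (1.3) equals exactly $r$ for some $\lambda\in[c_r\gamma,C_r\gamma]$.

*Proof.* *Step 1: averaging.* Put $\lambda=\gamma/\ell=\varepsilon^2$, $s=\lambda t$ and $u=\gamma\lambda^{-1/2}U$. Then
$$dU+(\varepsilon^{-2}U_{xxx}+\ell\varepsilon^{-1}UU_x+U)\,ds=\Phi_0\,dW .$$
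Let $X=(U,v)\in H^1_0\times H$, where $v$ is a tangent vector. Apply Itô's formula to
$$X+\tfrac{\varepsilon\ell}6\big(\mathcal B(U,U),\,2\mathcal B(U,v)\big).$$
By (6.1) the terms of order $\varepsilon^{-1}$ cancel. The remaining nonlinearity is $\ell^2(\mathcal C(U),D\mathcal C(U)v)$, where $\mathcal C(U)=-\frac16\mathcal B(U,(U^2)_x)$. It is Lipschitz on bounded subsets of $H^1_0\times H$.

Put $\widetilde X(s)=e^{s\varepsilon^{-2}\partial_x^3}X(s)$. Until $X$ leaves a fixed ball,
$$\widetilde X(s)=X(0)+\int_0^s\big(-\widetilde X+\ell^2\mathcal C_{s'/\varepsilon^2}(\widetilde X)\big)ds'+(\Phi_0W'(s),0)+O(\varepsilon),$$
with the error bounded in probability. Here $W'$ has the law of $W$, and $\mathcal C_\theta$ is the nonlinearity conjugated by the Airy group, which is $2\pi$-periodic in $\theta$.

Up to $O(\varepsilon)$, the modulus of continuity of $\widetilde X$ is tight uniformly in $\varepsilon$. We may therefore replace $\mathcal C_\theta$ by its mean on each period.

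The $k$-th Fourier coefficient of $\mathcal C(U)$ is $-\frac16\sum\widehat U_{k_1}\widehat U_{k_2}\widehat U_{k_3}/(ik_1)$, summed over $k_1+k_2+k_3=k$ with $k_2+k_3\ne0$. The mean retains the terms with $(k_1+k_2)(k_1+k_3)=0$, which add up to $-i|\widehat U_k|^2\widehat U_k/(6k)$. With $S=\ell^2/6$, the averaged system is
$$da_k=\big(-a_k-i(S/k)|a_k|^2a_k\big)ds+\phi_k\,dB_k,\qquad k\ge1, \tag{6.3}$$
together with its linearization $(\xi_k)$.

The moduli $|a_k|$ are distributed as those of independent OU processes, whatever the value of $S$. Also $\frac d{ds}|\xi_k|\le2S|a_k|^2|\xi_k|$. So the averaged system is bounded in probability. By Gronwall's inequality, the difference between $\widetilde X$ and the averaged solution tends to zero in probability on $[0,1]$ as $\varepsilon\to0$, uniformly for bounded initial data.

*Step 2: growth of the first mode.* Put $R=|a_1|$ and $\zeta=\overline{a_1}\xi_1$. Then
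$$d\zeta=(-2\zeta-2iSR^2\operatorname{Re}\zeta)\,ds+R^{-1}\zeta\,dB,$$
where $B$ is a complex Brownian motion. Let $\mu=(2S)^{-1/3}$ and $Y=(-\mu\operatorname{Im}\zeta,\operatorname{Re}\zeta)$, and use the time $t'=s/\mu^2$. While $|R-1|\le2\eta$, the linear equation for $Y$ has coefficients within $O(\eta+\mu)$ of those of
$$dY_1=Y_2\,dt',\qquad dY_2=Y_1\,d\beta, \tag{6.4}$$
where $\beta$ is a real Brownian motion.

The projective process of (6.4) has a unique invariant measure, and its Lyapunov exponent $\Lambda_0$ is positive [23]. Let $Q$ be the drift of $\log|Y|$ and $\mathcal P_t$ the projective semigroup. The time averages of $\mathcal P_tQ$ converge uniformly to $\Lambda_0$. So, for large $T$, the smooth function $g=\int_0^T(1-t/T)\mathcal P_tQ\,dt$ makes the drift of $\log|Y|+g$ at least $\Lambda_0/2$.

Fix $\eta$ small. For large $S$ the perturbed drift is at least $\Lambda_0/4$, and the martingale part has a bounded coefficient.

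If $|R(0)-1|\le\eta$, the event
$$\sup_{s\le1}|R-1|\le2\eta,\qquad |R(1)-1|\le\eta/2$$
has probability bounded below independently of $S$. Chebyshev's inequality shows that, on this event and outside a set of probability $O(\mu^2)$,
$$|\xi_1(1)|\ge e^{cS^{2/3}}|\xi_1(0)| .$$

*Step 3: the other modes.* Put $\delta=S^{-1/4}$. For a real Brownian motion, $\mathbb P(\sup_{[0,1]}|\beta|\le r)\ge e^{-C/r^2}$ for all $r>0$. Apply this to the $k$-th OU process with radius $c\delta/k^2$.

Suppose the modes $k\ge2$ start with $H^1$ norm at most $\delta$. Then, with probability at least $e^{-CS^{1/2}}$, their norm stays below $5\delta/4$ and ends below $3\delta/4$. On that event, $(\xi_k)_{k\ge2}$ grows by a factor at most $e^{CS^{1/2}}$. The event is independent of the first mode.

*Step 4: iteration.* Consider the set
$$\mathcal O=\big\{\,||\widehat U_1|-1|\le\eta,\quad \|(1-P_1)U\|_{H^1}\le\delta,\quad \|(1-P_1)v\|\le\|P_1v\|\,\big\},$$
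which is invariant under the Airy group. Fix $S$ large and then take $\varepsilon$ small. By Steps 1–3, from any point of $\mathcal O$ and with probability at least $e^{-C'S^{1/2}}$, the process $X$ is back in $\mathcal O$ at $s=1$, with $\|P_1v\|$ multiplied by at least $e^{c'S^{2/3}}$.

The Markov property gives $\Lambda(q)>0$ for $q>(C'/c')S^{-1/6}$. This is the first assertion.

Given $r$, choose $\ell$ so that $\kappa<2r$ at $\lambda=\gamma/\ell$ for all small $\gamma$. By Theorem 6.1, $\kappa>2$ at $\lambda=C\gamma$, and by continuity $\kappa=2r$ at some intermediate damping. Theorem 5.4 with $p=2$ completes the proof. ∎

## 7 Conclusion

For every positive damping, the uniform-in-time strong order of the KdV–OU splitting in $L^p(\Omega)$ is $\min\{1,\kappa/p\}$, and no method using the same increments improves it. Mean-square order one holds for $\lambda\ge C\sigma$. For weak homogeneous noise this scaling cannot be relaxed, and all orders in $(0,1)$ occur. For any damping, order one fails in sufficiently high moments.

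We have not proved that $\kappa$ is monotone in $\lambda$, or that it can vanish. Its behavior for a fixed noise as $\lambda\to0$, and the sharp threshold for large $\sigma$, also remain open.
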